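# A short proof of the ω² bound on closure ordinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afshari, Barlucchi and Leigh showed that the countable closure ordinals of Σ-formulas of the modal μ-calculus are exactly the ordinals below $\omega^2$. We give a short proof. An ordinal bound on the iteration gives one player a winning strategy in a parity game. By Dickson's lemma he needs only finitely many ordinals, and finitely many ordinals can be moved below $\omega^2$. The same proof covers uncountable models and nested least fixed points.

## 1. Introduction

A *model* is a Kripke model, and a *sentence* is a closed formula of the full modal μ-calculus. A *system* is a finite set $X$ of variables together with formulas $E(x)$, for $x\in X$, generated by

$$\varphi::=\theta\mid x\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\Diamond\varphi\mid\Box\varphi\qquad(\theta\text{ a sentence},\ x\in X).$$

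In a model, the *stage* $\|\varphi\|^\alpha$ is the set defined by $\varphi$ when each variable $x$ is interpreted as

$$\|x\|^\alpha=\bigcup_{\beta<\alpha}\|E(x)\|^\beta .$$

The stages increase with $\alpha$ and converge to the least solution of the system.

A *Σ-formula* is a system with a distinguished variable $x_0$. Its *closure ordinal* is the least $\kappa$ such that $\|x_0\|^\kappa=\bigcup_\alpha\|x_0\|^\alpha$ in every countable model.

These are the definitions of [1], with two differences. That paper uses a modality $\nabla$ interdefinable with $\Box$ and $\Diamond$, which does not affect the stages. It also requires variables to occur under modalities, which we do not.

**Theorem 1** ([1]). *A countable ordinal is the closure ordinal of a Σ-formula if and only if it is below $\omega^2$.*

### Previous work

Czarnecki [4] realised the ordinals below $\omega^2$ as closure ordinals. Afshari and Leigh [2] claimed the upper bound for alternation-free formulas, but their proof contains errors, acknowledged in [1]. I know of two proofs of the upper bound in Theorem 1.

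- Afshari, Barlucchi and Leigh [1] pass to a conjunctive normal form, which must preserve countability of the closure ordinal. They develop conservative well-annotations and their "relevant parts", and then apply two pumping lemmas, the second proved by transfinite induction. The published text omits the translation and sketches the pumping lemmas.
- Niwiński, Parys and Skrzypczak [10] prove a dichotomy for the ranks of well-founded witnesses of MSO formulas on the binary tree. They use a purpose-built ω-regular game and the Büchi–Landweber theorem. They then reduce the present problem to that dichotomy by encoding models in the binary tree. Their method also decides whether the closure ordinal is countable.

### What is new

The contribution is a short and complete proof of the upper bound, given in Sections 3 and 4. It needs no pumping, no conjunctive or guarded form of the system, and no encoding into binary trees. The only game is the emptiness game of a parity automaton, with a vector of ordinals added to each position. Its winning condition is the automaton's own, so no traces of formulas have to be followed. The proof does not recover the decidability result or the MSO dichotomy of [10].

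As a by-product, Section 6 proves the bound when the equations contain inner least fixed points and only the outer iteration is counted. This includes the statement claimed in [2]. The closure ordinals treated in [1] and [10] are those of systems in which no variable of $X$ lies under a fixed-point operator.

The key step adapts an idea of Kozen [9], who used a well-quasi-order on ordinal annotations to make a model finite. We apply it to a strategy showing that no model exists. The signatures in that step go back to Streett and Emerson [11], and emptiness games to Gurevich and Harrington [7]. A game in which one player tries to build trees of high rank is also the starting point of [10].

## 2. Ranks and standard tools

The *rank* of $\varphi$ at a state $s$ is

$$r_s(\varphi)=\min\{\alpha : s\in\|\varphi\|^\alpha\},$$

or $\infty$ if there is no such $\alpha$. Thus $s\in\|\varphi\|^\alpha$ if and only if $r_s(\varphi)\le\alpha$. By induction on $\alpha$, the stages, and hence the ranks, are invariant under bisimulation. We use the conventions $\infty+1=\infty$, $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

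We prove the upper bound in the following form.

**Theorem 2.** *Fix a Σ-formula, a sentence $\psi$ and an ordinal $\gamma$. Suppose that $r_s(x_0)<\gamma$ whenever $s$ satisfies $\psi$ in a model of size at most $|\gamma|+\aleph_0$. Then there is $\delta<\omega^2$ such that $r_s(x_0)<\delta$ whenever $s$ satisfies $\psi$, in any model.*

We may assume that the sentences $\theta$ in the system are proposition letters. Indeed, replace each $\theta$ by a fresh letter $p_\theta$, and add to $\psi$ a conjunct saying that $p_\theta\leftrightarrow\theta$ holds at all reachable states. This changes neither the hypothesis nor the conclusion.

Let $P$ be the finite set of letters now occurring in the system or in $\psi$. Write $a_s\subseteq P$ for the set of letters true at $s$, and $R[s]$ for the set of successors of $s$.

We use three standard facts.

**Automata** (Janin and Walukiewicz [8]). An *automaton* consists of a finite set $Q$, an initial state $q_0$, transitions $\Delta\subseteq Q\times2^P\times2^Q$ and priorities $\Omega:Q\to\mathbb N$. An infinite sequence of states is *accepting* if the largest priority occurring infinitely often is even. A *run* on a tree model is a labelling $\rho$ of its nodes by states such that:

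- the root is labelled $q_0$;
- $(\rho(s),\,a_s,\,\{\rho(t):t\in R[s]\})\in\Delta$ for every node $s$;
- the labels along every infinite branch form an accepting sequence.

*For every sentence $\psi$ there is an automaton such that a state satisfies $\psi$ if and only if it is bisimilar to the root of a tree carrying a run.* (If acceptance is defined by a game, this tree is the unravelling of a winning strategy.)

**Positional determinacy** [5, 12]. *In a parity game with finitely many priorities, on a graph of any size, every position is won by one of the players. Each player has a single positional strategy that wins from all of that player's winning positions.*

**Dickson's lemma for ordinals.** *Every set $A$ of $k$-tuples of ordinals has a finite subset $A_0$ such that every member of $A$ is coordinatewise at least some member of $A_0$.*

To see this, let $A_0$ be the set of minimal elements. Every infinite sequence of ordinals has an infinite non-decreasing subsequence. Applying this to each coordinate in turn shows that the antichain $A_0$ is finite.

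## 3. Two elementary lemmas

Let $\Phi$ be the finite set consisting of $X$ and all subformulas of the formulas $E(x)$. A *vector* is a map $\Phi\to\mathrm{Ord}\cup\{\infty\}$; an example is $r_s$. Comparisons and operations on vectors are coordinatewise.

Let $a\subseteq P$ and let $W$ be a set of vectors. Say that $(a,W)$ *supports* a vector $v$ if the following conditions hold whenever the formula on the left is in $\Phi$:

$$
\begin{aligned}
&(1)\quad v(p)=0\ \text{ if } p\in a,\\
&(2)\quad v(\varphi\vee\chi)\le\min\{v(\varphi),v(\chi)\},\\
&(3)\quad v(\varphi\wedge\chi)\le\max\{v(\varphi),v(\chi)\},\\
&(4)\quad v(x)\le v(E(x))+1,\\
&(5)\quad v(\Diamond\varphi)\le\inf\{w(\varphi):w\in W\},\\
&(6)\quad v(\Box\varphi)\le\sup\{w(\varphi):w\in W\}.
\end{aligned}
$$

A family of vectors $(f_s)$, indexed by the states of a model, is *supported* if $(a_s,\{f_t:t\in R[s]\})$ supports $f_s$ for every $s$.

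**Lemma 3.** *The family $(r_s)$ is supported. Every supported family $(f_s)$ satisfies $f_s\le r_s$ for all $s$.*

*Proof.* By the definition of the stages, the ranks satisfy (1)–(6) with equality.

For the second claim, we show that $s\in\|\varphi\|^\alpha$ implies $f_s(\varphi)\le\alpha$, by induction on $\alpha$ and then on $\varphi$. If $s\in\|x\|^\alpha$, then $s\in\|E(x)\|^\beta$ for some $\beta<\alpha$, so (4) gives $f_s(x)\le\beta+1\le\alpha$. The other five cases follow directly from (1), (2), (3), (5) and (6). ∎

The next lemma is the source of the bound $\omega^2$.

**Lemma 4.** *Let $I$ be a finite set of ordinals with least element $0$ and greatest element $\gamma$, such that $\beta+1\in I$ implies $\beta\in I$. For $\xi\le\gamma$, let $\lfloor\xi\rfloor$ be the largest element of $I$ that is at most $\xi$. There are $\delta<\omega^2$ and a monotone map $\eta\mapsto\eta^*$ from $\mathrm{Ord}\cup\{\infty\}$ to $I$ such that:*

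- **(a)** *$0^*=0$ and $\delta^*=\gamma$;*
- **(b)** *$(\eta+1)^*\le\eta^*+1$ for all $\eta$;*
- **(c)** *for every set $H\subseteq\mathrm{Ord}\cup\{\infty\}$,*

$$(\sup H)^*\le\sup\{\xi\le\gamma:\lfloor\xi\rfloor=\eta^*\text{ for some }\eta\in H\}.$$

*Proof.* List $I$ as $0=\beta_0<\dots<\beta_n=\gamma$. Put $\delta_0=0$ and, for $i\ge1$,

$$\delta_i=\begin{cases}\delta_{i-1}+1&\text{if $\beta_i$ is a successor, in which case $\beta_i=\beta_{i-1}+1$},\\ \delta_{i-1}+\omega&\text{if $\beta_i$ is a limit.}\end{cases}$$

Let $\delta=\delta_n$, so that $\delta\le\omega\cdot n$. Let $\eta^*=\beta_i$, where $i$ is the largest index with $\delta_i\le\eta$. This map is monotone and satisfies (a).

For (b), suppose $(\eta+1)^*\ne\eta^*$. Then $\eta+1=\delta_i$ for some $i\geq1$. Since $\delta_i$ is a successor, we have $\eta=\delta_{i-1}$ and $(\eta+1)^*=\beta_{i-1}+1=\eta^*+1$.

For (c), let $(\sup H)^*=\beta_i$; we may assume $i\ge1$. If some $\eta\in H$ is at least $\delta_i$, take $\xi=\eta^*$. Otherwise $\sup H=\delta_i$ is not attained, so $\delta_i$ and $\beta_i$ are limits. Some $\eta\in H$ then lies in $[\delta_{i-1},\delta_i)$. Every $\xi\in[\beta_{i-1},\beta_i)$ has $\lfloor\xi\rfloor=\eta^*$, and these $\xi$ have supremum $\beta_i$. ∎

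## 4. Proof of Theorem 2

Fix an automaton for $\psi$. We define a game between Builder (she) and Spoiler (he). All vectors in the game have entries at most $\gamma$.

A *position* is a pair $(q,u)$ of an automaton state and a vector. Its priority is $\Omega(q)$. Informally, Builder claims that some tree accepted from $q$ has rank vector at least $u$ at its root. A round from $(q,u)$ goes as follows.

- Builder chooses $a\subseteq P$, a vector $v\ge u$ and a set $Z$ of positions. Let $B$ and $W$ be the sets of first and second components of the members of $Z$. Her move is legal if $(q,a,B)\in\Delta$ and $(a,W)$ supports $v$.
- Spoiler chooses $(q',w)\in Z$ and a vector $u'\le w$. The next position is $(q',u')$.

A player who cannot move loses. Builder wins an infinite play if its sequence of states is accepting, and otherwise Spoiler wins. The initial position is $(q_0,u_0)$, where $u_0(x_0)=\gamma$ and all other entries are $0$.

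### Step 1. Spoiler wins

Suppose Builder has a winning strategy. Form the tree of finite plays that follow it, end in a position, and in which Spoiler always takes $u'=w$. Consider a node $s$ ending in $(q,u)$, at which the strategy chooses $(a,v,Z)$. Put $\rho(s)=q$, $a_s=a$ and $f_s=v$. The children of $s$ correspond to the members of $Z$.

This tree is a model of size at most $|\gamma|+\aleph_0$. The labelling $\rho$ is a run, so the root satisfies $\psi$. The child $t$ corresponding to $(q',w)$ has $f_t\ge w$, and raising the members of $W$ preserves (5) and (6). Hence $(f_s)$ is supported. By Lemma 3, the rank of $x_0$ at the root is at least $\gamma$, contrary to the hypothesis.

By determinacy, Spoiler wins.

### Step 2. Spoiler wins using finitely many positions

Let $U$ be the set of positions from which Spoiler wins, and fix a positional strategy that wins from all of them. For $\pi\in U$, write $\pi\to\pi'$ if this strategy answers some legal move at $\pi$ by moving to $\pi'$. Then $\pi'\in U$, and no infinite $\to$-path is accepting.

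For each even priority $c$, write $\pi\succ_c\pi'$ if there is a path

$$\pi=\pi_0\to\dots\to\pi_m=\pi'\qquad\text{with } m\ge1\text{ and }\max_{i<m}\Omega(\pi_i)=c.$$

An infinite descending $\succ_c$-chain would give an accepting path. So we may define ordinals by well-founded recursion:

$$\sigma_c(\pi)=\sup\{\sigma_c(\pi')+1:\pi\succ_c\pi'\}.$$

Whenever $\pi\to\pi'$, we have

$$\sigma_c(\pi')<\sigma_c(\pi)\ \text{ if }\Omega(\pi)=c,\qquad \sigma_c(\pi')\le\sigma_c(\pi)\ \text{ if }\Omega(\pi)<c.\tag{$\dagger$}$$

Indeed, in the first case $\pi\succ_c\pi'$. In the second, $\pi'\succ_c\pi''$ implies $\pi\succ_c\pi''$.

For each $q\in Q$, apply Dickson's lemma to the tuples consisting of $u$ and all the $\sigma_c(q,u)$, where $(q,u)\in U$. We obtain a finite set $K\subseteq U$ such that every $\pi=(q,u)\in U$ has a representative $\hat\pi=(q,\hat u)\in K$ with

$$\hat u\le u\qquad\text{and}\qquad\sigma_c(\hat\pi)\le\sigma_c(\pi)\ \text{ for all even priorities }c.$$

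Modify Spoiler's strategy: whenever it would move to a position, he moves to the representative of that position instead. This is legal, because he may lower the vector. The play stays in $U$, so he is never stuck, and (†) still holds in every round.

If the largest priority occurring infinitely often in a play were an even number $c$, then $\sigma_c$ would eventually never increase, and would decrease infinitely often. This is impossible. So the modified strategy wins, and it moves only to positions in $K$.

### Step 3. Moving the ordinals below ω²

Take $0$, $\gamma$ and all entries of the vectors occurring in $K$, and close this set under immediate predecessors. The resulting set $I$ is finite, since each ordinal has only finitely many iterated immediate predecessors. Take $\delta<\omega^2$ and the map $\eta\mapsto\eta^*$ from Lemma 4.

Suppose that some state satisfies $\psi$ and gives $x_0$ rank at least $\delta$. By bisimulation invariance, we may assume that it is the root of a tree carrying a run $\rho$. We show that Builder defeats the strategy of Step 2.

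She walks down the tree. Her invariant is that her current node $s$ and the current position $(q,u)$ satisfy

$$q=\rho(s)\qquad\text{and}\qquad u\le r_s^*.$$

This holds at the root, because $\delta^*=\gamma$. At the node $s$ she plays

$$a=a_s,\qquad v=r_s^*,\qquad Z=\{(\rho(t),w):t\in R[s],\ \lfloor w\rfloor=r_t^*\}.$$

This move is legal. The invariant gives $v\ge u$. Each child $t$ contributes at least $(\rho(t),r_t^*)$ to $Z$, so $(q,a,B)$ is the transition used by $\rho$ at $s$. Finally, $r_s$ satisfies (1)–(6) by Lemma 3, and these conditions pass to $r_s^*$:

- (1)–(3) hold because $0^*=0$ and the map is monotone.
- (4) holds by monotonicity and Lemma 4(b).
- (5) holds because each $w\in W$ satisfies $w(\varphi)\ge r_t(\varphi)^*\ge r_s(\Diamond\varphi)^*$ for some child $t$.
- (6) holds by Lemma 4(c) with $H=\{r_t(\varphi):t\in R[s]\}$. Each $\xi$ with $\lfloor\xi\rfloor=r_t(\varphi)^*$ is the $\varphi$-entry of a member of $W$, namely $r_t^*$ with that entry changed to $\xi$.

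Spoiler answers with a position $(\rho(t),u')\in K$, for some child $t$, where $u'\le w$ and $\lfloor w\rfloor=r_t^*$. The entries of $u'$ lie in $I$, so

$$u'\le\lfloor w\rfloor=r_t^*.$$

Builder moves to $t$, and the invariant holds again.

Thus Builder is never stuck. An infinite play follows a branch of the run $\rho$, so it is accepting. Builder therefore wins the play, contradicting Step 2. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

**Upper bound.** Let a Σ-formula have countable closure ordinal $\kappa$. By the usual elimination of simultaneous fixed points (Bekić's principle, see [3]), some sentence $\psi$ defines $\bigcup_\alpha\|x_0\|^\alpha$ in every model. The hypothesis of Theorem 2 holds for this $\psi$ and $\gamma=\kappa+1$. Hence $\kappa\le\delta<\omega^2$.

**Every ordinal below $\omega^2$ occurs.** We include a version of Czarnecki's construction [4]. Given $\omega\cdot k+n$, put $m=k+n$. Choose satisfiable, pairwise exclusive conjunctions of literals $c_1,\dots,c_m$, called colours, and put $c_0=\bot$. Consider the single equation

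$$E(x)=\bigvee_{1\le i\le m}\bigl(c_i\wedge\Box(c_{i-1}\wedge x)\bigr)\ \vee\bigvee_{1\le i\le k}\bigl(c_i\wedge\Diamond(c_i\wedge x)\bigr).$$

Here "rank" will mean the rank of $x$. Let $\alpha_i$ be the supremum of the ranks, other than $\infty$, of states of colour $c_i$ in countable models. Then $\alpha_0=0$, and we compute $\alpha_i$ by induction.

Call a $c_i$-state an *exit* if all its successors have colour $c_{i-1}$ and rank other than $\infty$. The rank of an exit is the supremum of the ranks of its successors, plus one. It is therefore at most $\alpha_{i-1}+1$. This value is attained at a new root placed above countably many $c_{i-1}$-states, in disjoint countable models, whose ranks have supremum $\alpha_{i-1}$.

- Suppose $i\le k$. A $c_i$-state of rank other than $\infty$ has a finite path of $c_i$-states to an exit, so its rank is below $\alpha_{i-1}+\omega$. A chain of $j$ new $c_i$-states above the root just constructed gives rank $\alpha_{i-1}+1+j$. Hence $\alpha_i=\alpha_{i-1}+\omega$.
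- Suppose $i>k$. Every $c_i$-state of rank other than $\infty$ is an exit. Hence $\alpha_i=\alpha_{i-1}+1$.

Uncoloured states have rank $\infty$. So the closure ordinal is $\alpha_m=\omega\cdot k+n$. ∎

## 6. Nested least fixed points

This section is not needed for Theorem 1. Extend the grammar of the formulas $E(x)$ by binders $\mu z.\varphi$, where $\varphi$ may contain bound variables and variables from $X$. Evaluate these inner fixed points completely at each stage. For $X=\{x\}$, the stages $\|x\|^\alpha$ are then the usual approximants of $\mu x.E(x)$.

This differs from flattening the formula into a system. For example, $\mu x.\mu z.\Box(x\vee z)$ converges after one outer step. The system $E(x)=E(z)=\Box(x\vee z)$ has no countable bound.

**Proposition 5.** *Theorem 2 holds for the extended grammar.*

*Proof.* Rename variables so that each bound variable $z$ lies outside $X$ and has a unique binder $\mu z.\varphi_z$. Include these variables in $\Phi$. At each stage, interpret $z$ by the value of its binder, working from the outside in. Add to the definition of support the condition

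$$(7)\quad v(\mu z.\varphi_z)=v(z)=v(\varphi_z).$$

The vectors $r_s$ satisfy (1)–(7), and (7) passes to $r_s^*$. So Section 4 applies unchanged, once we check the consequence of Lemma 3 used in Step 1: every supported family has $f_s(x)\le r_s(x)$ for $x\in X$.

Put $A^\alpha_\varphi=\{s:f_s(\varphi)\le\alpha\}$. Let $V_\alpha$ be the valuation interpreting every variable $y\in\Phi$ as $A^\alpha_y$. Induction on $\varphi$ gives

$$\|\varphi\|_{V_\alpha}\subseteq A^\alpha_\varphi .$$

The only new case is $\mu z.\varphi_z$. By the induction hypothesis and (7), $\|\varphi_z\|_{V_\alpha}\subseteq A^\alpha_{\varphi_z}=V_\alpha(z)$. So $V_\alpha(z)$ is a prefixed point and contains the least fixed point. By (7) it equals $A^\alpha_{\mu z.\varphi_z}$, as required.

Now $\|x\|^\alpha\subseteq A^\alpha_x$ for all $x\in X$, by induction on $\alpha$. Indeed, for $\beta<\alpha$, the induction hypothesis, monotonicity and (4) give

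$$\|E(x)\|^\beta\subseteq\|E(x)\|_{V_\beta}\subseteq A^\beta_{E(x)}\subseteq A^\alpha_x .$$

Hence $f_s(x)\le r_s(x)$. ∎

**Corollary 6.** *Let $\mu x.\varphi$ be a sentence, where $\varphi$ is built from sentences and variables using $\vee,\wedge,\Diamond,\Box$ and $\mu$. Suppose that, for some ordinal $\kappa$, its iteration converges within $\kappa$ steps in all models of size at most $|\kappa|+\aleph_0$. Then there is $\delta<\omega^2$ such that it converges within $\delta$ steps in all models.*

*Proof.* Apply Proposition 5 with $E(x)=\varphi$, $\psi=\mu x.\varphi$ and $\gamma=\kappa+1$. ∎

The corollary covers every alternation-free sentence $\mu x.\varphi$, because the maximal $\nu$-subformulas of such a sentence are closed. Some restriction on $\varphi$ is necessary: Gouveia and Santocanale [6] give a formula of the full calculus whose closure ordinal over all models is $\omega_1$.
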